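\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ocM}{\overline{\mathcal{M}}}
\newcommand{\M}{\overline{\mathrm{M}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

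\title[Derived category of moduli of pointed curves]{Derived category of moduli of pointed curves:\\ a short proof of the Manin--Orlov conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Castravet and Tevelev, conjectured by Manin and Orlov, that $\ocM_{0,n}$ has a full $S_n$-equivariant exceptional collection. The same argument applies to every Hassett space of genus $0$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a new proof of the following theorem of Castravet and Tevelev \cite[Theorem 1.1]{CT3}, which settled a conjecture of Manin and Orlov.

\begin{thm}\label{main}
For every $n\ge3$, the moduli space $\ocM_{0,n}$ has a full $S_n$-equivariant exceptional collection. Consequently $K_0(\ocM_{0,n})$ has a $\ZZ$-basis permuted by $S_n$.
\end{thm}

We work over $\CC$, and all functors are derived. Objects $F_1,\ldots,F_r$ of a triangulated category form a {\it full exceptional collection} if they generate it, $R\Hom(F_i,F_i)=\CC$, and $R\Hom(F_i,F_j)=0$ for $i>j$. Their classes are then a basis of $K_0$. We use the word {\it equivariant} in the strong sense of \cite[Definition 2.3]{CT3}: the group permutes the objects up to isomorphism, each orbit is a consecutive block, and each object lifts to the equivariant derived category of its stabilizer.

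\medskip
\noindent
{\bf Hassett spaces.}
Let $N$ be a set with $n$ elements. A {\it weight vector} $\ba=(a_i)_{i\in N}$ is a vector of non-negative rational numbers, and we write $\ba(K)=\sum_{i\in K}a_i$. If $0<a_i\le1$ and $\ba(N)>2$, let $\M_\ba$ be the space of $\ba$-stable rational curves \cite{Ha}. It is smooth and projective of dimension $n-3$, and $\M_{(1,\ldots,1)}=\ocM_{0,n}$. So Theorem~\ref{main} is a special case of the next statement.

\begin{thm}\label{hassett}
Let a finite group $\Gamma$ act on $N$ preserving $\ba$. Then $\M_\ba$ has a full $\Gamma$-equivariant exceptional collection.
\end{thm}

In \cite[Section 2]{CT3} this is obtained under an extra hypothesis: with the weights in decreasing order, either $a_1=1$ or $a_j>2/j$ for some $j$. That proof reduces the problem to Losev--Manin spaces, treated in \cite{CT1}, and to spaces $\M_{p,q}$ with $p$ heavy and $q$ light points (see also \cite{CT2}). On $\M_{p,q}$ it lists the objects, with different lists according to the parities of $p$ and $q$. It then checks semi-orthogonality for each type of pair and proves fullness by inductions with Koszul complexes. The case of even $p$ occupies Sections 4--12 of \cite{CT3}.

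\medskip
\noindent
{\bf Windows.}
We decompose categories instead of checking lists of objects, so that semi-orthogonality and fullness are obtained together. The categories in question are the following.

\begin{notn}\label{windows}
Call $K\subseteq N$ {\it long} if $\ba(K)>\ba(K^c)$ and {\it balanced} if $\ba(K)=\ba(K^c)$. Let $U_\ba\subseteq(\PP^1)^N$ be the semistable locus, on which the points of a long subset never all coincide. Let $G=\SL_2$, let $T$ be its diagonal torus, and let $\chi$ be the character by which $T$ acts on the fiber of $\cO(1)$ at $\infty$. We say that $\chi^w$ has {\it $T$-weight} $w$.

Let $z_K$ be the $T$-fixed point with $x_i=\infty$ for $i\in K$ and $x_i=0$ for $i\notin K$. It lies in $U_\ba$ exactly when $K$ is balanced. For $F\in D^b_G(U_\ba)$, let $\wt_K F$ be the largest $T$-weight in the cohomology of the derived fiber $F|_{z_K}$, or $-\infty$ if the fiber is zero. For an integer-valued function $B$ on balanced subsets, define the full triangulated subcategory
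$$\cW_\ba(B)=\{F\in D^b_G(U_\ba)\ :\ \wt_KF\le B(K)\ \text{for all balanced }K\}.$$
The Weyl group exchanges $z_K$ and $z_{K^c}$ and inverts $T$. So these conditions say that the $T$-weights of $F|_{z_K}$ lie in the ``window'' $[-B(K^c),B(K)]$.
\end{notn}

\begin{thm}\label{good windows}
Let a finite group $\Gamma$ act on $N$ preserving $\ba$ and $B$. Suppose that all $a_i>0$ and that $B(K)\ge|K|-1$ for all balanced $K$. Then $\cW_\ba(B)$ has a full $\Gamma$-equivariant exceptional collection.
\end{thm}

\medskip
\noindent
{\bf Hassett spaces near the GIT face.}
One of these categories is the main part of the derived category of a Hassett space of total weight close to $2$.

\begin{notn}\label{face}
Suppose that $0<a_i<1$ and $\ba(N)=2$. Let $\M^+_\ba=\M_{(1+\epsilon)\ba}$ for $0<\epsilon\ll1$. Every tail of a reducible stable curve carries a subset $K$ with $\ba(K)\ge1$. Hence such a curve has two components, marked by balanced subsets $K$ and $K^c$, each with at least two elements. Putting the node at infinity on both components identifies the divisor of these curves with
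\begin{equation}\label{delta}
\delta_K=\PP(\CC^K/\CC)\times\PP(\CC^{K^c}/\CC)\cong\PP^{|K|-2}\times\PP^{|K^c|-2}.
\end{equation}
The element $-1\in G$ acts trivially on $U_\ba$. So $\cW_\ba(B)$ is the orthogonal sum of an even and an odd part, on which $-1$ acts by $+1$ and by $-1$. Let $\cW^+_\ba$ be the even part of $\cW_\ba(B)$ for $B(K)=2|K|-3$.
\end{notn}

\begin{thm}\label{kirwan}
In Notation~\ref{face}, let $\Gamma$ act on $N$ preserving $\ba$. There is a fully faithful $\Gamma$-equivariant functor $\Psi:\cW^+_\ba\to D^b(\M^+_\ba)$ and a semi-orthogonal decomposition (s.o.d.)
$$D^b(\M^+_\ba)=\langle\Psi(\cW^+_\ba),\ \cA\rangle.$$
The category $\cA$ has a full $\Gamma$-equivariant exceptional collection consisting of the sheaves $\cO_{\delta_K}(p,q)$ with $0\le p\le|K|-3$ and $0\le q\le|K^c|-3$, on all the divisors $\delta_K$.
\end{thm}

\medskip
\noindent
{\bf Strategy of the proof.}
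In Section~\ref{reduction section} we rescale $\ba$ until its total weight approaches $2$. This is a sequence of blow-downs with smaller Hassett spaces as centers, and it reduces Theorem~\ref{hassett} to Theorems~\ref{good windows} and~\ref{kirwan}.

In Section~\ref{windows section} we prove Theorem~\ref{good windows} by subtracting the same number from all the weights. At a wall, a window becomes narrower and exceptional sheaves split off. When some weights reach zero, the corresponding points move freely on $\PP^1$, and we decompose with respect to $\langle\cO,\cO(1)\rangle$. The main observation is that the resulting pieces are again categories of the form $\cW_\ba(B)$ (Lemma~\ref{split}). Their windows can be wider than those we started with, which is why Theorem~\ref{good windows} allows arbitrarily large $B$. This freedom also lets us use in Theorem~\ref{kirwan} a window for which the comparison is a local calculation with line bundles. It is carried out in Section~\ref{kirwan section}.

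\medskip
\noindent
{\bf Relation to earlier work.}
The proof uses Hassett's description of reduction morphisms \cite{Ha}, the theorems of Beilinson and Orlov \cite{Be,Or}, and the windows theorem of Halpern-Leistner \cite{HL} (see also \cite{BFK}). It uses no result of \cite{CT1,CT2,CT3}, but it owes several ideas to these papers. The reduction in Section~\ref{reduction section}, including Lemma~\ref{blowup}, is theirs, and builds on work of Bergstr\"om and Minabe \cite{BM}. So is the use of windows for the equivariant problem. The bundles of Example~\ref{symmetric} are their $F_{l,E}$, and the sheaves of Lemma~\ref{narrow} are analogues of their $\cT_{l,E}$.

Splitting off objects by narrowing a window is a standard device \cite{BFK,HS,SV1}. Moving the polarization in the direction of the canonical class is the method of \cite{Ka,BFK} for non-equivariant collections. Theorem~\ref{kirwan} is close in spirit to Kuznetsov's categorical resolutions \cite{Ku}, to the study of flops in \cite{BB}, and to the comparison of Kirwan and non-commutative resolutions in \cite{SV2}. Our contribution is Lemma~\ref{split} and the induction that it makes possible, together with the choice of window in Theorem~\ref{kirwan}. Our collections are defined recursively, and we do not claim that they always agree with the explicit ones of \cite{CT3}. For equivariant collections on toric Fano varieties, see \cite{BDM} and the recent paper \cite{Wu}, which uses mirror symmetry.

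\tableofcontents

\section{Reduction to the Hassett spaces near the GIT face}\label{reduction section}

In this section we deduce Theorem~\ref{hassett} from Theorems~\ref{good windows} and~\ref{kirwan}, which are proved in the next two sections. We begin with the formal properties of equivariant collections. All our categories are subcategories of $D^b(X)$ or $D^b_G(X)$, and finite groups act on them through actions on $X$ that commute with $G$.

\begin{defn}
An {\it $H$-linearization} of an object $F$ is a system of isomorphisms $F\to h^*F$, $h\in H$, in the derived category, satisfying the cocycle condition. A category is {\it $\Gamma$-good} if it has a full exceptional collection which is a sequence of $\Gamma$-orbits and in which every object has a linearization for its stabilizer. The zero category is $\Gamma$-good.
\end{defn}

This property is preserved by $\Gamma$-equivariant equivalences. It is the same as having a full $\Gamma$-equivariant exceptional collection. Indeed, by averaging, an $H$-linearization exhibits $F$ as the image of an $H$-invariant idempotent of the equivariant complex $\bigoplus_{h\in H}h^*F$. Morphisms in the $H$-equivariant derived category are the $H$-invariant morphisms, and idempotents split there \cite{BS}. So $F$ lifts to that category.

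\begin{lemma}\label{glue}
Let $\cT$ be generated by triangulated subcategories $\cT_i$, indexed by a finite $\Gamma$-set $I$ and permuted accordingly by $\Gamma$. Let $h:I\to\ZZ$ be an invariant function such that $R\Hom(\cT_i,\cT_j)=0$ whenever $i\ne j$ and $h(i)\ge h(j)$. If each $\cT_i$ is good for the stabilizer $\Gamma_i$, then $\cT$ is $\Gamma$-good.
\end{lemma}

\begin{proof}
Choose one index $i$ in each orbit, and list these indices by increasing $h$. Write down the collections of the corresponding $\cT_i$ one after another, and replace each $\Gamma_i$-orbit of objects by its $\Gamma$-orbit. The categories indexed by one orbit of $I$ are mutually orthogonal. Hence the result is a full exceptional collection, and the stabilizer of each of its objects in $\cT_i$ is contained in $\Gamma_i$.
\end{proof}

\begin{lemma}\label{blowup}
Let $\Gamma$ act on a smooth projective variety $X$ and permute smooth subvarieties $Y_1,\ldots,Y_k$ that intersect transversally. Let $\tilde X$ be their iterated blow-up. Suppose that for every $I\subseteq\{1,\ldots,k\}$ the derived category of $Y_I=\bigcap_{i\in I}Y_i$ is good for the stabilizer of $I$, where $Y_\emptyset=X$. Then $D^b(\tilde X)$ is $\Gamma$-good.
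\end{lemma}

\begin{proof}
By transversality, $\tilde X$ does not depend on the order of the blow-ups. Let $c_i$ be the codimension of $Y_i$ and $D_i\subset\tilde X$ the divisor over it. Consider integer vectors $\mu$ with $0\le\mu_i<c_i$. Put $I=\{i:\mu_i>0\}$, let $\iota$ and $\rho$ be the maps from $\bigcap_{i\in I}D_i$ to $\tilde X$ and to $Y_I$, and let
$$\cT_\mu=\iota_*\rho^*D^b(Y_I)\otimes\cO\Bigl(\sum\mu_iD_i\Bigr).$$
For $k=1$, Orlov's theorem \cite{Or} says that the functors in this formula are fully faithful and that $D^b(\tilde X)=\langle\cT_{c_1-1},\ldots,\cT_0\rangle$.

In general, blow up $Y_1$ last. The last center is the iterated blow-up of $Y_1$ along the $Y_1\cap Y_i$. Apply Orlov's theorem to it, and apply induction on $k$ to both the center and its ambient variety. By base change, which is valid by transversality, the resulting components are the $\cT_\mu\cong D^b(Y_I)$. So they generate $D^b(\tilde X)$, and $R\Hom(\cT_\mu,\cT_\nu)=0$ if $\mu_1<\nu_1$. Since any $Y_i$ can be blown up last, this vanishing holds as soon as $\mu_i<\nu_i$ for some $i$.

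The equivalence $\cT_\mu\cong D^b(Y_I)$ is equivariant for the stabilizer of $\mu$. A category which is good for a group is good for its subgroups, because objects in one orbit of an exceptional collection are mutually orthogonal: any of them can be translated to the last one. Now apply Lemma~\ref{glue} with $h(\mu)=-\sum\mu_i$.
\end{proof}

We recall the following facts from \cite{Ha}. The space $\M_\ba$ depends only on which subsets $J$ satisfy $\ba(J)\le1$, and these are the sets of points allowed to coincide. Decreasing the weights gives a birational reduction morphism. If a single wall $\ba(J)=1$ is crossed, this morphism is the blow-up of the locus $Y_J$ where the points of $J$ coincide (\cite[Remark 4.6]{Ha}, \cite[Theorem 4.8]{AG}). For $|J|=2$ this locus is a divisor and the morphism is an isomorphism.

\begin{proof}[Proof of Theorem~\ref{hassett}]
We use induction on $n$. Put $t_0=2/\ba(N)<1$ and consider the spaces $\M_{t\ba}$ for $t_0<t\le1$.

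For $t$ close to $t_0$ we get $\M^+_{t_0\ba}$. Balanced subsets have $|K|\ge2$, so $2|K|-3\ge|K|-1$ and Theorem~\ref{good windows} applies to $B(K)=2|K|-3$. An exceptional object is indecomposable, hence even or odd. Keeping the even objects, we see that $\cW^+_{t_0\ba}$ is $\Gamma$-good. By Theorem~\ref{kirwan}, so is $D^b(\M^+_{t_0\ba})$.

As $t$ grows, the space changes finitely many times, by reduction morphisms $f:\M_{(t+\epsilon)\ba}\to\M_{t\ba}=\M_{(t-\epsilon)\ba}$ with $t<1$. Fix such a $t$ and consider the loci $Y_J\subset\M_{t\ba}$ with $t\ba(J)=1$. Note that $|J|\ge2$. If two different subsets $J$ overlap, their union has weight greater than $1$, and the loci are disjoint. For pairwise disjoint subsets, the scheme-theoretic intersection of the loci is the Hassett space in which each $J$ is replaced by one point of weight $1$. It is smooth of codimension $\sum(|J|-1)$. So the $Y_J$ intersect transversally, and the induction hypothesis applies to them and to their intersections.

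Perturb the segment from $(t+\epsilon)\ba$ to $(t-\epsilon)\ba$ so that it crosses the walls one at a time. This shows that $f$ is the iterated blow-up of the $Y_J$. By Lemma~\ref{blowup}, the derived category remains $\Gamma$-good at each step, up to $t=1$.
\end{proof}

\section{Equivariant exceptional collections in the windows $\cW_\ba(B)$}\label{windows section}

Here we prove Theorem~\ref{good windows}. We need three operations on windows: restricting to a smaller semistable locus (Corollary~\ref{restrict}), lowering $B$ (Lemma~\ref{narrow}), and removing points of weight zero (Lemma~\ref{split}). The first is supplied by the windows theorem.

\begin{thm}[{\cite[Lemma 2.9, Theorem 2.10]{HL}}]\label{HL}
Let a reductive group $G$ act linearizably on a smooth quasi-projective variety $X$. Let $U\subseteq X$ be an invariant open set whose complement has a Kempf--Ness stratification, with strata $S_i$, one-parameter subgroups $\lambda_i$ and fixed loci $Z_i$. Let $\eta_i\ge0$ be the $\lambda_i$-weight of $\det N^\vee_{S_i|X}$ along $Z_i$, and choose for each $i$ a set of $\eta_i$ consecutive integers. Consider the objects $F\in D^b_G(X)$ such that, for all $i$, the $\lambda_i$-weights of the cohomology of $F|_{Z_i}$ lie in the chosen set. Restriction is an equivalence from the category of these objects to $D^b_G(U)$.
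\end{thm}

\begin{notn}\label{slice}
For $K\ne\emptyset$, let $S_K\subseteq(\PP^1)^N$ be the locus where the points of $K$ coincide with each other and with no other point. It is smooth of codimension $|K|-1$, and its only $T$-fixed points are $z_K$ and $z_{K^c}$. The affine coordinate $x$ on $\PP^1$ has $T$-weight $2$. So all $T$-weights of the conormal space of $S_K$ at $z_K$ equal $-2$.

Suppose also that $K^c\neq\emptyset$, and put $m=|K|-1$, $m'=|K^c|-1$. Let $U_K$ be the open set where $x_i\ne x_j$ for all $i\in K$, $j\in K^c$. Choose $i_0\in K$ and $j_0\in K^c$, and use $G$ to put $x_{i_0}=\infty$ and $x_{j_0}=0$. The coordinates $u_i=1/x_i$ and $v_j=x_j$ of the other points of $K$ and $K^c$ give
$$U_K=G\times_TV,\qquad V=\{(u,v)\in\Aff^m\times\Aff^{m'}\ :\ u_iv_j\ne1\ \text{for all } i,j\}.$$
Thus $D^b_G(U_K)=D^b_T(V)$. The point $z_K$ is the origin of $V$, the functions $u_i$ and $v_j$ have $T$-weights $-2$ and $2$, and the subvarieties $S_K$ and $S_{K^c}$ of $U_K$ are given by $u=0$ and by $v=0$.
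\end{notn}

\begin{cor}\label{restrict}
Let $\ba$, $\ba'$ be weight vectors such that every $\ba$-long subset is $\ba'$-long. Suppose that
\begin{equation}\label{width}
B(K)+B(K^c)=2|K|-3
\end{equation}
whenever $K$ is $\ba$-balanced and $\ba'$-long. Then restriction to $U_{\ba'}\subseteq U_\ba$ is an equivalence $\cW_\ba(B)\to\cW_{\ba'}(B)$.
\end{cor}

\begin{proof}
The complement $U_\ba\setminus U_{\ba'}$ is the disjoint union of the $S_K$ over the subsets $K$ in the statement. Taken by decreasing $|K|$, these are the usual Kempf--Ness strata, with fixed loci $\{z_K\}$. Indeed, $S_K$ fibers over $\PP^1$ by the common position of the points of $K$, and the fiber over $\infty$ is the set attracted to $z_K$ by $x\mapsto tx$ as $t\to0$. We have $\eta_K=2|K|-2$. By \eqref{width}, this is the number of integers in $[-B(K^c),B(K)]$, so Theorem~\ref{HL} applies. The remaining conditions defining $\cW_\ba(B)$ are imposed at points of $U_{\ba'}$, and they define $\cW_{\ba'}(B)$.
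\end{proof}

\begin{lemma}\label{narrow}
Let $N\ne\emptyset$ and let all $a_i>0$. Let $B'$ be obtained from $B$ by subtracting $1$ on a set $\Omega$ of balanced subsets, and suppose that
\begin{equation}\label{room}
B(K)+B'(K^c)\ge2|K|-2\quad\text{for all }K\in\Omega.
\end{equation}
For $K\in\Omega$, let $A_K$ be the pull-back of $\cO(B(K))$ under the map $S_K\to\PP^1$ given by the points of $K$, viewed as a sheaf on $U_\ba$. Then the $A_K$ are exceptional and mutually orthogonal, and
$$\cW_\ba(B)=\bigl\langle\{A_K\}_{K\in\Omega},\ \cW_\ba(B')\bigr\rangle.$$
\end{lemma}

\begin{proof}
Every subset strictly containing $K$ is long, so $S_K$ is closed in $U_\ba$. Put $w=B(K)$. By the Koszul resolution, the $T$-weights of $A_K|_{z_K}$ are $w,w-2,\ldots,w-2m$. Therefore
$$\wt_KA_K=B(K),\qquad \wt_{K^c}A_K=2|K|-2-B(K)\le B'(K^c).$$
The fibers of $A_K$ at the other fixed points vanish. So $A_K$ lies in $\cW_\ba(B)$ and satisfies all the conditions defining $\cW_\ba(B')$ except the one at $K$.

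We claim that for $F\in\cW_\ba(B)$,
\begin{equation}\label{top}
R\Hom(F,A_K)=R\Hom_T(F|_{z_K},\chi^w).
\end{equation}
By Notation~\ref{slice}, we can view $F|_{S_K}$ as a complex of graded $\CC[v]$-modules. Its minimal free resolution has terms $\CC[v]\otimes H^i(F|_{z_K})$, whose generators have $T$-weights at most $w$. The sheaf $A_K$ corresponds to $\CC[v]\otimes\chi^w$. This module has $T$-weights at least $w$, and its part of weight $w$ is $\chi^w$. This proves \eqref{top}.

By \eqref{top}, the $A_K$ are exceptional and mutually orthogonal, and $\cW_\ba(B')$ consists of those $F\in\cW_\ba(B)$ with $R\Hom(F,A_K)=0$ for all $K\in\Omega$. Hence, for every $F\in\cW_\ba(B)$, the cone of $F\to\bigoplus_K R\Hom(F,A_K)^\vee\otimes A_K$ lies in $\cW_\ba(B')$.
\end{proof}

For $E\subseteq Q$, let $\cO(E)$ be the line bundle on $(\PP^1)^Q$ of degree $1$ on the factors in $E$ and degree $0$ on the others.

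\begin{lemma}\label{split}
Let $N=P\sqcup Q$ and let $\ba$ vanish on $Q$, so that $U_\ba=U_{\ba|P}\times(\PP^1)^Q$. Suppose that
\begin{equation}\label{slope}
0\le B(K\cup\{i\})-B(K)\le2
\end{equation}
for all balanced $K$ and all $i\in Q\setminus K$. Then $\cW_\ba(B)$ is generated by the subcategories
$$\cT_E=\cW_{\ba|P}(B_E)\boxtimes\cO(E),\qquad B_E(R)=B(R\cup E)-|E|,$$
for $E\subseteq Q$. Moreover, $\cT_E\cong\cW_{\ba|P}(B_E)$, and $R\Hom(\cT_E,\cT_{E'})=0$ unless $E\subseteq E'$.
\end{lemma}

\begin{proof}
The last sentence follows from the K\"unneth formula. For the rest, we remove the elements of $Q$ one at a time. The resulting functions $B_E$ inherit \eqref{slope}, so we may assume that $Q=\{i\}$.

By the projective bundle formula, every $F\in D^b_G(U_\ba)$ fits into a triangle
$$F_1\boxtimes\cO(1)\to F\to F_0\boxtimes\cO\to$$
with $F_0,F_1\in D^b_G(U_{\ba|P})$. Fix a balanced $R\subseteq P$, and put
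$$w_0=\wt_RF_0,\quad w_1=\wt_RF_1,\quad b_0=B(R),\quad b_1=B(R\cup\{i\}).$$
Thus $b_0\le b_1\le b_0+2$. It suffices to prove that
$$\bigl(\wt_RF\le b_0\ \text{ and }\ \wt_{R\cup\{i\}}F\le b_1\bigr)\iff\bigl(w_0\le b_0\ \text{ and }\ w_1\le b_1-1\bigr).$$
The bundle $\cO(1)$ has $T$-weight $-1$ at $0$ and $1$ at $\infty$. So the triangle gives $\wt_RF\le\max(w_0,w_1-1)$ and $\wt_{R\cup\{i\}}F\le\max(w_0,w_1+1)$, which proves the implication from right to left. Conversely, assume the left-hand side. The same triangle, restricted to the same two points, gives
$$w_0\le\max(b_0,w_1-1),\qquad w_1+1\le\max(b_1,w_0).$$
Substituting the second inequality into the first gives $w_0\le\max(b_0,b_1-2,w_0-2)$. Hence $w_0\le b_0$, and then $w_1+1\le b_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{good windows}]
We use induction on $n$ and, for fixed $n$, on the number of long subsets with more than $n/2$ elements. If $n=0$, then $U_\ba$ is a point. In this case $\cW_\ba(B)$ is generated by the mutually orthogonal exceptional objects $\Sym^l\CC^2$ for $0\le l\le B(\emptyset)$, and $\Gamma$ acts trivially.

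Let $n>0$, and let $\ba_t=(a_i-t)_{i\in N}$. Put
$$d_K(t)=\ba_t(K)-\ba_t(K^c)=d_K(0)-t\,(2|K|-n).$$
Let $\tau$ be the smallest positive number which is one of the $a_i$ or a zero of a non-constant $d_K$. Put $\ba'=\ba_{\tau/2}$ and $\ba''=\ba_\tau$. The sign of each $d_K$ is constant on $(0,\tau)$. Hence every subset which is long for $\ba$ or for $\ba''$ is long for $\ba'$, and:
\begin{itemize}
\item[(i)] an $\ba$-balanced subset $K$ is $\ba'$-long if and only if $|K|<n/2$;
\item[(ii)] an $\ba''$-balanced subset $K$ is $\ba'$-long if and only if $|K|>n/2$;
\item[(iii)] every $\ba'$-balanced subset $K$ has $|K|=n/2$.
\end{itemize}

\smallskip
{\bf Step 1: lowering $B$.} We apply Lemma~\ref{narrow} repeatedly, each time taking for $\Omega$ one $\Gamma$-orbit of $\ba$-balanced subsets. On an orbit with $|K|<n/2$, we start from $B(K)+B(K^c)\ge n-2>2|K|-3$, and we lower $B(K)$ until \eqref{width} holds. On an orbit with $|K|=n/2$, we lower $B(K)$ until it equals $n/2-1$. In both cases \eqref{room} holds at every step. Each step splits off one orbit of sheaves $A_K$. The stabilizer of $K$ preserves the map $S_K\to\PP^1$, so $A_K$ has a linearization for it. Therefore it suffices to prove that $\cW_\ba(B)$ is $\Gamma$-good for the lowered function, which we again call $B$.

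\smallskip
{\bf Step 2: passing from $\ba$ to $\ba''$.} Put $c=\lfloor n/2\rfloor$ and
$$b(K)=\max(c-1,\ 2|K|-2-c).$$
If $|K|=n/2$, then $b(K)=n/2-1$. So $b$ and $B$ agree on $\ba'$-balanced subsets, by (iii). If $|K|>n/2$, then $b(K)=2|K|-2-c$ and $b(K^c)=c-1$, so $b$ satisfies \eqref{width}. By (i), (ii) and Corollary~\ref{restrict}, restriction gives $\Gamma$-equivariant equivalences
$$\cW_\ba(B)\xrightarrow{\ \sim\ }\cW_{\ba'}(b)\xleftarrow{\ \sim\ }\cW_{\ba''}(b).$$

\smallskip
{\bf Step 3: removing the points of weight zero.} Let $Q$ be the set on which $\ba''$ vanishes, and let $P=N\setminus Q$. Either set may be empty. The function $b$ satisfies \eqref{slope}, so Lemma~\ref{split} decomposes $\cW_{\ba''}(b)$ into categories $\cT_E\cong\cW_{\ba''|P}(b_E)$. This equivalence is equivariant for the stabilizer of $E$. With $e=|E|$, we have
\begin{equation}\label{bE}
b_E(R)=\max(c-1-e,\ 2|R|-2-c+e)\ge|R|-1,
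\end{equation}
because the two integers in the maximum add up to $2|R|-3$. So $(\ba''|P,\,b_E)$ satisfies the hypotheses of the theorem for the stabilizer of $E$.

If $Q\ne\emptyset$, then $|P|<n$. If $Q=\emptyset$, then $d_K(\tau)=0$ for some $K$ with $|K|>n/2$. All the $d_K$ with $|K|>n/2$ are strictly decreasing, so $\ba''$ has fewer long subsets of such sizes than $\ba$. In both cases the induction hypothesis applies. We conclude by Lemma~\ref{glue} with $h(E)=|E|$.
\end{proof}

\begin{ex}\label{symmetric}
Let $n=2c+1\ge3$ and let all the weights be equal. There are no balanced subsets and $\ba''=0$, so the induction takes one step. By \eqref{bE}, the even part of the collection consists of the bundles $\cO(E)\otimes\Sym^l\CC^2$ with $l+e$ even and $l+\min(e,n-e)\le c-1$. This is the collection on the symmetric GIT quotient found in \cite[Theorem 1.2]{CT3}.
\end{ex}

\section{Semi-orthogonal decomposition of $D^b(\M^+_\ba)$}\label{kirwan section}

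It remains to prove Theorem~\ref{kirwan}. We keep Notation~\ref{face} and write $M=\M^+_\ba$, $U=U_\ba$, $\cW=\cW^+_\ba$. Throughout this section $K$ is a balanced subset, so $m,m'\ge1$ in Notation~\ref{slice}.

\begin{notn}
The open set $U_K$ lies in $U$. It contains $S_K$ and $S_{K^c}$, which intersect transversally, and it meets no other $S_L$ with $L$ balanced. Let $\beta:\tilde U\to U$ be the iterated blow-up of all the $S_K$, and let $U^\circ=U\setminus\bigcup S_K$. The classifying map makes $U^\circ$ a $\PGL_2$-torsor over the locus $M^\circ\subseteq M$ of irreducible curves. Let $M_K\subseteq M$ be the union of $\delta_K$ and the image of $U_K\cap U^\circ$.

We have $\beta^{-1}(U_K)=G\times_T\tilde V$, where $\tilde V$ is open in the total space of $\cO(-1,0)\oplus\cO(0,-1)$ over $\PP^{m-1}\times\PP^{m'-1}$. We write $u=sy$ and $v=s'y'$, where $y,y'$ are homogeneous coordinates on the base and $s,s'$ are fiber coordinates. The $T$-weights of $s$ and $s'$ are $-2$ and $2$. Let $D=\{s=0\}$ and $D'=\{s'=0\}$.
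\end{notn}

\begin{lemma}\label{chart}
The set $M_K$ is open in $M$. It is isomorphic to the subset $\{r\,y_iy'_j\ne1\ \text{for all }i,j\}$ of the total space of $\cO(-1,-1)$ over $\PP^{m-1}\times\PP^{m'-1}$, where $r$ is the fiber coordinate, and $\delta_K$ is the zero section. The map $U^\circ\to M^\circ$ extends to a good quotient $\pi:\tilde U\to M$ by $G$. We have $\pi^{-1}(M_K)=\beta^{-1}(U_K)$, and $\pi$ is given on $\tilde V$ by $r=ss'$.
\end{lemma}

\begin{proof}
Put $y_{i_0}=y'_{j_0}=0$. To a point $(y,y',r)$ of the subset in the statement, associate the closure of the curve $\xi\eta=r$ in $\PP^1\times\PP^1$, with marked points $(1/y_i,\ ry_i)$ for $i\in K$ and $(ry'_j,\ 1/y'_j)$ for $j\in K^c$. A set of coinciding points is a proper subset of $K$ or of $K^c$, so these curves are stable. Rescaling $\xi$ and $\eta$ shows that the classifying map does not depend on the scaling of the homogeneous coordinates.

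For $r=0$ this map is the identification \eqref{delta}. For $r=ss'\ne0$, the coordinate $x=\xi/s$ turns the pointed curve into the configuration $(u,v)=(sy,s'y')$ of $V$, and different factorizations of $r$ give one $T$-orbit. So the classifying map is a bijection onto $M_K$. An injective morphism of smooth complex varieties of the same dimension is an open embedding.

The map $r=ss'$ is a good quotient $\tilde V\to M_K$ by $T$, since $\CC[s,s']^T=\CC[ss']$. We have just seen that it agrees with the classifying map where $ss'\ne0$, so these maps glue to $\pi$. Finally, $\pi$ sends $\beta^{-1}(S_L)$ to $\delta_L$, which gives $\pi^{-1}(M^\circ)=U^\circ$ and $\pi^{-1}(M_K)=\beta^{-1}(U_K)$.
\end{proof}

Let $\omega_\beta$ be the relative canonical bundle of $\beta$. Define functors between $D^b(M)$ and $D^b_G(U)$ by
$$\Phi(F)=\beta_*(\omega_\beta\otimes\pi^*F),\qquad\Psi(H)=(\pi_*\beta^*H)^G.$$
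They are $\Gamma$-equivariant, and $\Phi$ is left adjoint to $\Psi$ by Grothendieck duality. By Lemma~\ref{chart}, they commute with restriction to the pairs of open sets $(M^\circ,U^\circ)$ and $(M_K,U_K)$. On the first pair, they are inverse equivalences between $D^b(M^\circ)$ and the even part of $D^b_G(U^\circ)$. On the second pair, we view them as functors between $D^b(M_K)$ and $D^b_T(V)$.

We write $\cO(p,q)$ for the line bundles on $M_K$ pulled back from $\PP^{m-1}\times\PP^{m'-1}$. Those with $0\le p<m$ and $0\le q<m'$ will be called {\it basic}. The projection of $M_K$ to $\PP^{m-1}\times\PP^{m'-1}$ is affine. So by Beilinson's theorem \cite{Be}, the basic bundles generate $D^b(M_K)$ under shifts, cones and direct summands. The function $r$ gives exact sequences
\begin{equation}\label{koszul}
0\to\cO(p+1,q+1)\to\cO(p,q)\to\cO_{\delta_K}(p,q)\to0.
\end{equation}
The sheaves listed in Theorem~\ref{kirwan} are exactly those for which both line bundles in \eqref{koszul} are basic. Let $\cA$ be the category they generate.

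\begin{lemma}\label{local}
On the pair $(M_K,V)$ the following holds.
\begin{itemize}
\item[(a)] If $\cO(p,q)$ is basic, then $\Phi(\cO(p,q))=\cO_V\otimes\chi^{2(p-q)}$. Moreover, $\Phi(\cA)=0$.
\item[(b)] Let $H=\cO_V\otimes\chi^{2k}$ with $-m'<k<m$. Then $\Psi(H)$ is $\cO(k,0)$ if $k\ge0$ and $\cO(0,-k)$ if $k\le0$. The counit $\Phi\Psi(H)\to H$ is an isomorphism.
\end{itemize}
\end{lemma}

\begin{proof}
On $\tilde V$ we have $T$-equivariant isomorphisms
\begin{gather*}
\pi^*\cO(p,q)=\chi^{2(p-q)}\otimes\cO(-pD-qD'),\\
\omega_\beta=\cO\bigl((m-1)D+(m'-1)D'\bigr).
\end{gather*}
The map $\beta$ is the restriction of the product of the blow-ups of $\Aff^m$ and $\Aff^{m'}$ at their origins. So $\cO_V\to\beta_*\cO(dD+d'D')$ is an isomorphism for $0\le d<m$ and $0\le d'<m'$. In particular, $\beta_*$ turns all natural inclusions between these line bundles into isomorphisms. This computes $\Phi$ on basic bundles. It also shows that $\Phi$ turns the first map of \eqref{koszul} into an isomorphism when both bundles are basic. This proves (a).

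In (b), assume by symmetry that $k\ge0$. Then $\beta^*H=\pi^*\cO(k,0)\otimes\cO(kD)$. The $T$-invariants of $s^{-k}\CC[s,s']$ are $\CC[ss']$, so $\Psi(H)=\cO(k,0)$. Up to the twist by $\chi^{2k}$, the counit is the push-forward of the inclusion $\omega_\beta(-kD)\subseteq\omega_\beta$, followed by the trace $\beta_*\omega_\beta\to\cO_V$. Both maps are isomorphisms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kirwan}]
Since $2|K|-3=2m-1$, an even object lies in $\cW$ if and only if, for every $K$, its $T$-weights at $z_K$ have the form $2k$ with $-m'<k<m$. The objects $\Phi(F)$ are even, and the basic bundles generate $D^b(M_K)$. So Lemma~\ref{local}(a) shows that $\Phi$ takes values in $\cW$.

\smallskip
{\bf Full faithfulness.} Let $H\in\cW$. We show that the counit $\Phi\Psi(H)\to H$ is an isomorphism. This holds on $U^\circ$, so it suffices to check it near $S_K\cup S_{K^c}$.

Invert in $\CC[V]$ all $T$-invariant functions that do not vanish at the origin. The resulting graded ring has a unique maximal homogeneous ideal, that of the origin. Over this ring $H$ has a minimal graded free resolution, with generators $H^i(H|_{z_K})$. It is finite, so it is defined after inverting a single invariant function $f$ with $f(0)\ne0$. Thus on $\{f\ne0\}$ the object $H$ is a bounded complex of sums of the line bundles in Lemma~\ref{local}(b). The function $f$ descends to $M_K$, so $\Phi$ and $\Psi$ commute with inverting it. Therefore the counit is an isomorphism on $\{f\ne0\}$. This set contains $\{u=0\}\cup\{v=0\}$, on which invariant functions are constant.

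\smallskip
{\bf Exceptionality.} Different divisors $\delta_K$ are disjoint, so fix one of them, $\delta$. By \eqref{koszul}, the complex $R\Hom(\cO_\delta(p,q),\cO_\delta(p',q'))$ is an extension of
$$R\Gamma(\delta,\cO(p'-p,q'-q))\quad\text{and}\quad R\Gamma(\delta,\cO(p'-p-1,q'-q-1))[-1].$$
Here $0\le p,p'\le m-2$ and $0\le q,q'\le m'-2$. So both terms vanish if $p'<p$ or $q'<q$, and they are $\CC$ and $0$ if $(p,q)=(p',q')$. Hence the generators of $\cA$, listed in any order with $p+q$ non-decreasing, form an exceptional collection. We can therefore list them by orbits. The stabilizer of $\delta$ acts linearly on $(\CC^K/\CC)\oplus(\CC^{K^c}/\CC)$, preserving or exchanging the summands. By \eqref{delta}, this gives each $\cO_\delta(p,q)$ a linearization for its stabilizer. Thus $\cA$ is $\Gamma$-good. By adjunction and Lemma~\ref{local}(a), we also have $R\Hom(\cA,\Psi(\cW))=0$.

\smallskip
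{\bf Fullness.} For any $F\in D^b(M)$ we have $\Phi(F)\in\cW$, so $\Phi$ kills the cone of $F\to\Psi\Phi(F)$. The category $\cA$ is admissible, and $\Phi$ kills it too. So it suffices to show that $F=0$ whenever $\Phi(F)=0$ and $R\Hom(F,\cA)=0$.

Such an $F$ vanishes on $M^\circ$. By adjunction on $M_K$ and Lemma~\ref{local}(b), we have $R\Hom_{M_K}(F,\cO(p,q))=0$ for the basic bundles with $p=0$ or $q=0$. For the generators of $\cA$ supported on $\delta_K$, the complex $R\Hom(F,\cO_{\delta_K}(p,q))=0$ can be computed on $M_K$. So \eqref{koszul} carries the vanishing from $\cO(p,q)$ to $\cO(p+1,q+1)$ as long as both are basic. It therefore holds for all basic bundles, and $F|_{M_K}=0$. Hence $F=0$.
\end{proof}

This completes the proofs of Theorems~\ref{hassett} and~\ref{main}.

\begin{ex}
Let $n=8$ with equal weights. There are $70$ balanced subsets and $35$ divisors $\delta_K=\PP^2\times\PP^2$, so $\cA$ has $35\cdot4=140$ generators. Lowering $B$ from $5$ to $3$ splits off $70$ even sheaves $A_K$. By \eqref{bE}, there remain $76$ even bundles $\cO(E)\otimes\Sym^l\CC^2$, with $l\le\max(3-e,e-6)$. This gives $286$ objects on $\M^+_\ba$. To reach $\ocM_{0,8}$ we blow up $56$ threefolds, each a $\PP^3$ blown up in five points, which meet in pairs along $280$ copies of $\PP^1$. The total is $286+56\cdot14+280\cdot2=1630$, which is the Euler characteristic of $\ocM_{0,8}$.
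\end{ex}

\begin{thebibliography}{BDM}

\bibitem[AG]{AG} V. Alexeev and G. M. Guy, {\it Moduli of weighted stable maps and their gravitational descendants}, J. Inst. Math. Jussieu {\bf 7} (2008); arXiv:math/0607683.

\bibitem[BDM]{BDM} M. Ballard, A. Duncan and P. McFaddin, {\it Derived categories of centrally-symmetric smooth toric Fano varieties}, arXiv:1812.09392.

\bibitem[BFK]{BFK} M. Ballard, D. Favero and L. Katzarkov, {\it Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. {\bf 746} (2019); arXiv:1203.6643.

\bibitem[BS]{BS} P. Balmer and M. Schlichting, {\it Idempotent completion of triangulated categories}, J. Algebra {\bf 236} (2001).

\bibitem[Be]{Be} A. Beilinson, {\it Coherent sheaves on $\PP^n$ and problems of linear algebra}, Funct. Anal. Appl. {\bf 12} (1978).

\bibitem[BM]{BM} J. Bergstr\"om and S. Minabe, {\it On the cohomology of moduli spaces of (weighted) stable rational curves}, Math. Z. {\bf 275} (2013).

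\bibitem[BB]{BB} A. Bodzenta and A. Bondal, {\it Flops and spherical functors}, Compos. Math. {\bf 158} (2022).

\bibitem[CT1]{CT1} A.-M. Castravet and J. Tevelev, {\it Derived category of moduli of pointed curves -- I}, Algebr. Geom. {\bf 7} (2020); arXiv:1708.06340.

\bibitem[CT2]{CT2} A.-M. Castravet and J. Tevelev, {\it Exceptional collections on certain Hassett spaces}, \'Epijournal G\'eom. Alg\'ebrique {\bf 4} (2020), Article 20; arXiv:2005.00751.

\bibitem[CT3]{CT3} A.-M. Castravet and J. Tevelev, {\it Derived category of moduli of pointed curves -- II}, arXiv:2002.02889.

\bibitem[HL]{HL} D. Halpern-Leistner, {\it The derived category of a GIT quotient}, J. Amer. Math. Soc. {\bf 28} (2015); arXiv:1203.0276.

\bibitem[HS]{HS} D. Halpern-Leistner and I. Shipman, {\it Autoequivalences of derived categories via geometric invariant theory}, Adv. Math. {\bf 303} (2016); arXiv:1303.5531.

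\bibitem[Ha]{Ha} B. Hassett, {\it Moduli spaces of weighted pointed stable curves}, Adv. Math. {\bf 173} (2003); arXiv:math/0205009.

\bibitem[Ka]{Ka} Y. Kawamata, {\it Derived categories of toric varieties}, Michigan Math. J. {\bf 54} (2006).

\bibitem[Ku]{Ku} A. Kuznetsov, {\it Lefschetz decompositions and categorical resolutions of singularities}, Selecta Math. {\bf 13} (2008).

\bibitem[Or]{Or} D. Orlov, {\it Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Izv. Ross. Akad. Nauk Ser. Mat. {\bf 56} (1992).

\bibitem[SV1]{SV1} \v S. \v Spenko and M. Van den Bergh, {\it Semi-orthogonal decompositions of GIT quotient stacks}, arXiv:1603.02858.

\bibitem[SV2]{SV2} \v S. \v Spenko and M. Van den Bergh, {\it Comparing the Kirwan and noncommutative resolutions of quotient varieties}, arXiv:1912.01689.

\bibitem[Wu]{Wu} B. J. Wuebben, {\it Fan symmetries and exceptional collections on toric Fano varieties}, arXiv:2612.13018.

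\end{thebibliography}

\end{document}
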